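\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GenC}{\widetilde\C}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Uniform Banach fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Gelfand-Mazur theorem for uniform nonarchimedean Banach rings: if such a ring is a field and is not discrete, then its topology is defined by an absolute value. This answers a question of Kedlaya, who settled the case of algebras over a nondiscretely valued field. The theorem follows from an optimal estimate for the distance from an invertible element to the non-invertible ones. We also deduce that a uniform Banach ring with a topologically nilpotent unit is semisimple, and that its spectral norm is determined by the maximal ideals. Our terminology for nets is adapted from the spectral theory of Banach algebras over the Colombeau generalized numbers.
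\end{abstract}

\section{Introduction}
Commutative nonarchimedean Banach rings are the local models of the analytic geometries of Berkovich and Huber \cite{Berkovich,Huber}. The uniform ones, in which the power-bounded elements form a bounded set, are the counterparts of the classical uniform algebras. They include all perfectoid rings and are basic in $p$-adic Hodge theory \cite{KL,SW}. The Gelfand-Mazur theorem cannot hold literally for these rings, because a nonarchimedean field has many complete valued extensions. The appropriate question is whether a Banach ring that is a field must be a \emph{nonarchimedean field}, i.e., whether its topology is defined by a multiplicative norm.

Over an algebraically closed ground field, the multiplicative seminorms and maximal ideals of Banach algebras were studied extensively by Escassut \cite{Escassut95,Escassut03}. The general question was taken up by Kedlaya \cite{Kedlaya}, who showed that the answer is negative without further hypotheses. He proved that it is positive for uniform Banach algebras over a nondiscretely valued field, and for perfectoid rings. He left open whether it is positive for every uniform Banach field. To our knowledge, this has remained open, in particular for algebras over $\Q_p$ and over fields of Laurent series.

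In this paper we answer the question affirmatively, with no ground field at all (theorem \ref{thm_fields}). For power-multiplicative norms, the result extends to division rings (theorem \ref{thm_GM}). Both statements come from a quantitative one. In a commutative complex Banach algebra, the distance from an invertible element $f$ to the non-invertible elements is the reciprocal of the spectral radius of $f^{-1}$. We show that this remains true in a uniform Banach ring up to the factor $\norm{\pi^{-1}}$, where $\pi$ is a topologically nilpotent unit and the norm is suitably normalized (theorem \ref{thm_distance}). The factor is optimal (example \ref{ex_optimal}). As further consequences, the Jacobson radical of such a ring is zero and its norm can be computed on the maximal ideals (\S\ref{section_maximal}). Over algebraically closed fields, statements of the latter type go back to Escassut \cite{Escassut03}.

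Our terminology for nets follows the spectral theory developed by Vernaeve \cite{Vernaeve} for Banach algebras over the ring $\GenC$ of Colombeau generalized numbers. These are ultrametric Banach rings in which spectra can be empty \cite[Ex.~7.1]{Vernaeve}. For algebras of nets, the theory is recovered by letting a large resolvent count as a spectral value, just like a missing one \cite[Def.~4.1, \S 9]{Vernaeve}. Invertibility is then tested on subsets of the index set, and constructions made on complementary subsets are glued by interleaving.

Our proof makes a similar case distinction for the net of powers $(f^n)_n$. The generalized scalars $(\pi^{a_n})_n$ attain every exponential rate, even when the ground field is discretely valued. After rescaling by such a scalar we obtain a net $w$, and we split the indices according to the size of the resolvent of $w$ at $1$. Where it is small, we multiply $f$ by $w/(w-1)$. Where it is large, we multiply $f$ by the reciprocal factor. Factors of this kind are familiar from the theory of $T$-filters \cite{Escassut95}. The new point is that both cases produce an element near $f$ with a larger inverse, so that no bound on the resolvents is needed in advance (proposition \ref{prop_step}). Iteration gives a strictly non-invertible Cauchy net, whose limit is not invertible.

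\section{Preliminaries}
\subsection{Banach rings}
Rings are associative with $1\ne 0$, and are commutative only when this is stated. Invertible means invertible on both sides. A \emph{Banach ring} is a ring $A$, complete for a norm $\norm{.}$: $A\to[0,\infty)$ that vanishes only at $0$ and satisfies
\[
\norm{u-v}\le\max(\norm u,\norm v),\qquad \norm{uv}\le\norm u\norm v,\qquad \norm 1=1.
\]
In particular, integers have norm at most $1$, and $\norm{u+v}=\norm u$ whenever $\norm v<\norm u$. The norm is \emph{power-multiplicative} if $\norm{u^n}=\norm u^n$ for all $u\in A$ and $n\ge 1$.

\begin{df}
A \emph{scale} of a Banach ring $A$ is a central invertible element $\pi$ such that $q:=\norm{\pi^{-1}}>1$ and $\norm\pi=1/q$. We call $A$ \emph{normalized} if its norm is power-multiplicative and it has a scale.
\end{df}
For a normalized ring, we fix a scale $\pi$ and keep the notation $q=\norm{\pi^{-1}}$. Since $\norm u\le q\norm{\pi u}\le\norm u$, we have
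\begin{equation}\label{eq_scale}
\norm{\pi^a u}=q^{-a}\norm u,\qquad\forall u\in A,\ \forall a\in\Z.
\end{equation}

\subsection{Uniform rings}
Let $A$ be a commutative Banach ring with a topologically nilpotent unit $\pi$. A set $E\subseteq A$ is bounded in norm iff each neighbourhood of $0$ contains $\pi^nE$ for large $n$. Thus boundedness depends only on the topology. We denote by $A^\circ$ the subring of all $u$ for which $\{u^n:n\ge 1\}$ is bounded.

\begin{df}
A \emph{uniform Banach ring} is a commutative Banach ring $A$ that contains a topologically nilpotent unit and for which $A^\circ$ is bounded.
\end{df}
A commutative normalized ring is uniform, since $A^\circ$ is then its closed unit ball. The converse is standard (cf.\ \cite[\S 2.8]{KL}), and we include the proof.

\begin{lemma}\label{lemma_normalize}
The topology of a uniform Banach ring $A$ is defined by a norm for which $A$ is normalized.
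\end{lemma}
\begin{proof}
Let $\pi$ be a topologically nilpotent unit. The subring $A^\circ$ is open and bounded, and contains $\pi$ but not $\pi^{-1}$. Hence the sets $\pi^nA^\circ$ form a base of neighbourhoods of $0$, and
\[
\nu(u):=\inf\{2^{-n}: n\in\Z,\ u\in\pi^nA^\circ\}
\]
is a Banach ring norm defining the topology, with $\nu(\pi u)=\nu(u)/2$. Let $\norm u':=\lim_k\nu(u^k)^{1/k}$ be the associated spectral seminorm. It is ultrametric, submultiplicative and power-multiplicative. Further, $\norm{\pi u}'=\norm u'/2$ and $\norm u'\le\nu(u)$. If $\norm u'<2^{-n}$, then $\pi^{-n}u$ is topologically nilpotent, so it belongs to $A^\circ$ and $\nu(u)\le 2^{-n}$. Hence $\nu(u)\le 2\norm u'$, and $\norm{.}'$ is the required norm.
\end{proof}

\subsection{Invertibility of nets}
Let $A$ be a Banach ring. For $u\in A$, we put
\[
\rho(u):=\begin{cases}1/\norm{u^{-1}},&\text{if $u$ is invertible}\\ 0,&\text{otherwise,}\end{cases}
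\]
and we denote by $\delta(u)$ the distance from $u$ to the set of non-invertible elements of $A$.

Our nets are indexed by $\N$. The next definition is modelled on \cite[Lemma 9.1, Cor.~9.2]{Vernaeve}, with bounded nets in the place of moderate ones.

\begin{df}
A net $(u_n)_n$ in $A$ is \emph{invertible w.r.t.\ $S\subseteq\N$} if there exists $c>0$ such that $\rho(u_n)\ge c$ for all but finitely many $n\in S$. It is \emph{strictly non-invertible} if it is not invertible w.r.t.\ any infinite set, i.e., if $\rho(u_n)\to 0$.
\end{df}

\begin{lemma}\label{lemma_rho}
Let $A$ be a Banach ring.
\begin{enumerate}
\item $\rho(u)\le\max(\rho(v),\norm{u-v})$, $\forall u,v\in A$.
\item $\rho(u)\le\delta(u)$, $\forall u\in A$.
\item The limit of a convergent, strictly non-invertible net is not invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\norm{u-v}<\rho(u)$. Then $x:=u^{-1}(u-v)$ has norm less than $1$ and $v=u(1-x)$. So $v^{-1}=\sum_{k\ge 0}x^ku^{-1}$ exists and $\norm{v^{-1}}\le\norm{u^{-1}}$, i.e., $\rho(u)\le\rho(v)$.\\
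(2) Apply part 1 with $v$ non-invertible.\\
(3) If $u_n\to u$, then $\rho(u)\le\max(\rho(u_n),\norm{u-u_n})\to 0$.
\end{proof}
By part 2, the invertible elements form an open set. Hence maximal one-sided ideals are closed, and the quotient of $A$ by a proper closed ideal is a Banach ring for the quotient norm.

\section{The distance to the non-invertible elements}
In this section, $A$ is a normalized Banach ring.

\begin{prop}\label{prop_step}
Let $f\in A$ be invertible and $0<\eps\le 1/2$. Then there exists a net $(g_n)_n$ in $A$ such that, for all $n\ge 1+1/\eps$,
\begin{equation}\label{eq_step}
\norm{g_n-f}\le q^{1+\eps}\rho(f)\qquad\text{and}\qquad\rho(g_n)\le q^{-\eps}\rho(f).
\end{equation}
\end{prop}
\begin{proof}
Write $\rho:=\rho(f)$. By \eqref{eq_scale} and power-multiplicativity,
\begin{equation}\label{eq_monomial}
\norm{\pi^{-a}f^{-k}}=q^a\rho^{-k},\qquad\forall a\in\Z,\ \forall k\ge 1.
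\end{equation}
So for each $n\ge 1$ we can choose $a_n\in\Z$ such that $w_n:=\pi^{a_n}f^n$ satisfies
\begin{equation}\label{eq_w}
q^{-1-\eps}<\rho(w_n)=q^{-a_n}\rho^n\le q^{-\eps}.
\end{equation}
Let $S:=\{n:\rho(w_n-1)\ge 1/q\}$. The net $(w_n-1)_n$ is invertible w.r.t.\ $S$, and we define $(g_n)_n$ by interleaving:
\[
g_n:=\begin{cases} f\,w_n(w_n-1)^{-1},& n\in S\\ f\,w_n^{-1}(w_n-1),& n\notin S.\end{cases}
\]
Fix $n\ge 1+1/\eps$ and drop the index from $a_n$, $w_n$ and $g_n$. Let $r:=q^{a/n}$. By \eqref{eq_w}, $(r/\rho)^n=1/\rho(w)<q^{1+\eps}$, whence
\begin{equation}\label{eq_r}
r\le q^\eps\rho.
\end{equation}
If $w-1$ is invertible, we denote its inverse by $y$, so that $wy=1+y$. All the elements that occur below commute with each other.

First, let $n\in S$. Then $\norm y\le q$ and $g-f=fy$. Since $f^n=\pi^{-a}w$,
\[
(fy)^n=\pi^{-a}wy^n=\pi^{-a}(1+y)y^{n-1}.
\]
The right-hand side has norm at most $r^nq^n$. By power-multiplicativity and \eqref{eq_r}, $\norm{g-f}\le rq\le q^{1+\eps}\rho$. Further,
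\[
g^{-1}=f^{-1}(1-w^{-1})=f^{-1}-\pi^{-a}f^{-n-1}.
\]
By \eqref{eq_monomial} and \eqref{eq_w}, the last term has norm $1/(\rho\cdot\rho(w))\ge q^\eps/\rho>\norm{f^{-1}}$. Hence $\norm{g^{-1}}\ge q^\eps/\rho$, i.e., $\rho(g)\le q^{-\eps}\rho$.

Now let $n\notin S$. Then $g-f=-\pi^{-a}f^{1-n}$. By \eqref{eq_monomial} and \eqref{eq_w},
\[
\norm{g-f}=q^a\rho^{1-n}=\rho/\rho(w)<q^{1+\eps}\rho.
\]
If $w-1$ is not invertible, then neither is $g$, and $\rho(g)=0$. Otherwise, $\norm y>q$ and $g^{-1}=f^{-1}wy$. Since $f^{-n}=\pi^aw^{-1}$,
\[
g^{-n}=\pi^aw^{n-1}y^n=\pi^a\,y(1+y)^{n-1}.
\]
Here $y(1+y)^{n-1}$ is the sum of $y^n$ and of integer multiples of $y,\dots,y^{n-1}$. As $\norm y>1$, its norm equals $\norm y^n$. Thus $\norm{g^{-1}}=\norm y/r$. By \eqref{eq_r} and since $\eps\le 1/2$,
\[
\rho(g)=r/\norm y<q^{\eps-1}\rho\le q^{-\eps}\rho.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_distance}
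Let $A$ be a normalized Banach ring and let $f\in A$ be invertible. Then
\[
\frac1{\norm{f^{-1}}}\le\delta(f)\le\frac q{\norm{f^{-1}}}.
\]
\end{thm}
\begin{proof}
The first inequality is lemma \ref{lemma_rho}(2). For the second, let $0<\eps\le 1/2$. We define a net $(f_k)_k$ recursively, starting from $f_0:=f$. If $f_k$ is invertible, let $f_{k+1}$ be one of the elements given by proposition \ref{prop_step} for $f_k$. If it is not, let $f_{k+1}:=f_k$. In both cases,
\[
\norm{f_{k+1}-f_k}\le q^{1+\eps}\rho(f_k)\qquad\text{and}\qquad\rho(f_{k+1})\le q^{-\eps}\rho(f_k).
\]
Hence $\rho(f_k)\le q^{-k\eps}\rho(f)$, and $(f_k)_k$ is a strictly non-invertible Cauchy net. By lemma \ref{lemma_rho}(3), its limit $g$ is not invertible. By the ultrametric inequality,
\[
\delta(f)\le\norm{g-f}\le\sup_k\norm{f_{k+1}-f_k}\le q^{1+\eps}\rho(f).
\]
The result follows by letting $\eps\to 0$.
\end{proof}

We obtain a spectral radius formula, in which the non-invertible elements take the place of the spectrum:
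\begin{cor}\label{cor_radius}
Let $A$ be a normalized Banach ring and let $f\in A$ be invertible.
\begin{enumerate}
\item $\lim_{n\to\infty}\delta(f^n)^{1/n}=1/\norm{f^{-1}}$.
\item If $A$ has scales of norm arbitrarily close to $1$ (e.g., if $A$ is a Banach algebra over a nondiscretely valued field), then $\delta(f)=1/\norm{f^{-1}}$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Apply theorem \ref{thm_distance} to $f^n$ and take $n$-th roots.\\
(2) Theorem \ref{thm_distance} holds for each scale.
\end{proof}

\section{The Gelfand-Mazur theorem}
\begin{thm}\label{thm_GM}
Let $A$ be a normalized Banach ring in which each nonzero element is invertible. Then $\norm{uv}=\norm u\norm v$, $\forall u,v\in A$.
\end{thm}
\begin{proof}
Let $u\ne 0$. As $0$ is the only non-invertible element, $\delta(u^n)=\norm{u^n}=\norm u^n$ for each $n\ge 1$. By corollary \ref{cor_radius}(1), $\norm u=1/\norm{u^{-1}}$. Hence
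\[
\norm u\norm v\le\norm u\norm{u^{-1}}\norm{uv}=\norm{uv}\le\norm u\norm v.\qedhere
\]
\end{proof}

The answer to Kedlaya's question is now immediate. Notice that a Banach ring that is a field has a topologically nilpotent unit iff it is not discrete.
\begin{thm}\label{thm_fields}
Let $A$ be a nondiscrete commutative Banach ring that is a field. Then the following are equivalent:
\begin{enumerate}
\item $A$ is uniform
\item the topology of $A$ is defined by a nonarchimedean absolute value.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: by lemma \ref{lemma_normalize} and theorem \ref{thm_GM}.\\
$(2)\Rightarrow(1)$: $A^\circ$ is the closed unit ball of the absolute value, which is bounded.
\end{proof}
Since perfectoid rings are uniform, this contains Kedlaya's theorem \cite{Kedlaya} that a perfectoid ring which is a field is a nonarchimedean field.

If $Y$ in the following corollary is finite, the statement follows from the weak approximation theorem for absolute values.
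\begin{cor}
Let $K$ be a field and $\pi\in K$. Let $Y$ be a nonempty set of nonarchimedean absolute values on $K$ that take the value $1/2$ at $\pi$. Suppose that $\norm u:=\sup_{y\in Y}\abs u_y$ is finite for each $u\in K$. Then the completion of $K$ for $\norm{.}$ is a field iff $Y$ has only one element.
\end{cor}
\begin{proof}
The completion is a normalized Banach ring with scale $\pi$. If it is a field, then by theorem \ref{thm_GM}, $\sup_y\abs u_y=1/\norm{u^{-1}}=\inf_y\abs u_y$ for each $u\in K\setminus\{0\}$. So all elements of $Y$ coincide. The converse is classical.
\end{proof}

\section{Maximal ideals}\label{section_maximal}
A morphism of complex Banach algebras that preserves spectra also preserves the spectral radius. Theorem \ref{thm_distance} gives a nonarchimedean analogue:

\begin{thm}\label{thm_isometry}
Let $A$ be a normalized Banach ring and $B$ a Banach ring. Let $\phi$: $A\to B$ be a ring morphism preserving $1$ with $\norm{\phi(u)}\le\norm u$, $\forall u\in A$. If $\phi$ maps non-invertible elements to non-invertible elements, then $\phi$ is an isometry.
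\end{thm}
\begin{proof}
First, let $u\in A$ be invertible. By theorem \ref{thm_distance} applied to $u^{-1}$, there exists a non-invertible $g\in A$ with $\norm{u^{-1}-g}\le q^2/\norm u$. As $\phi(g)$ is not invertible, lemma \ref{lemma_rho}(2) gives
\[
1/\norm{\phi(u)}=\rho(\phi(u^{-1}))\le\norm{\phi(u^{-1})-\phi(g)}\le q^2/\norm u.
\]
Thus $\norm{\phi(u)}\ge q^{-2}\norm u$.

Now let $f\in A\setminus\{0\}$. Choose $\lambda=\pi^a$ with $q^{-3}\norm f\le\norm\lambda<q^{-2}\norm f$, and let $u:=f-\lambda$. Then $\norm u=\norm f$. If $u$ is invertible, then $\norm{\phi(u)}\ge q^{-2}\norm f>\norm{\phi(\lambda)}$, so $\norm{\phi(f)}=\norm{\phi(u)}$. If $u$ is not invertible, then neither is $\phi(\lambda)-\phi(f)$, so
\[
\norm{\phi(f)}\ge\rho(\phi(\lambda))\ge\rho(\lambda)=\norm\lambda.
\]
In both cases, $\norm{\phi(f)}\ge q^{-3}\norm f$. Applying this to $f^n$, we find $\norm{\phi(f)}^n\ge\norm{\phi(f^n)}\ge q^{-3}\norm f^n$ for each $n$. Hence $\norm{\phi(f)}\ge\norm f$.
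\end{proof}

\begin{cor}\label{cor_semisimple}
The Jacobson radical of a normalized Banach ring is zero. In particular, this holds for each uniform Banach ring.
\end{cor}
\begin{proof}
The radical $J$ of a normalized ring $A$ is closed, and an element of $A$ is invertible as soon as its class in $A/J$ is. By theorem \ref{thm_isometry}, the quotient map $A\to A/J$ is injective. The second assertion follows by lemma \ref{lemma_normalize}.
\end{proof}

For a commutative Banach ring $A$, let $\mathcal M(A)$ be the set of nonzero multiplicative seminorms $\abs{.}_x$ on $A$ with $\abs u_x\le\norm u$, $\forall u\in A$. These seminorms are ultrametric, and $\mathcal M(A)\ne\emptyset$ \cite[Thm.~1.2.1]{Berkovich}. We denote by $\mathcal M_0(A)$ the set of those $x\in\mathcal M(A)$ whose kernel is a maximal ideal.

\begin{cor}
Let $A$ be a commutative normalized Banach ring. Then $\norm f=\sup_{x\in\mathcal M_0(A)}\abs f_x$, $\forall f\in A$.
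\end{cor}
\begin{proof}
Each maximal ideal $\mathfrak m$ is the kernel of some $x\in\mathcal M_0(A)$, since $\mathcal M(A/\mathfrak m)\ne\emptyset$. For $x\in\mathcal M_0(A)$, let $K_x$ be the completion of the field $A/\ker x$ for $\abs{.}_x$. Let $B$ be the ring of bounded elements of $\prod_xK_x$, with the supremum norm. A non-invertible element of $A$ lies in a maximal ideal, so its image in $B$ has a zero coordinate. The result follows by theorem \ref{thm_isometry}.
\end{proof}

Theorem \ref{thm_fields} extends to semilocal rings:
\begin{cor}
A uniform Banach ring with finitely many maximal ideals is a finite product of nonarchimedean fields. In particular, a local uniform Banach ring is a nonarchimedean field.
\end{cor}
\begin{proof}
By lemma \ref{lemma_normalize}, we may assume that the ring $A$ is normalized. By corollary \ref{cor_semisimple} and the Chinese remainder theorem, $A$ is a finite product of fields $e_iA$, with $e_i$ idempotent. The projections $u\mapsto e_iu$ are continuous, so the product is topological. Since $\norm{e_i}=\norm{e_i}^2\ne 0$, each $e_iA$ is a normalized Banach ring with identity $e_i$ and scale $e_i\pi$. Now apply theorem \ref{thm_GM}.
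\end{proof}

We also obtain a Nullstellensatz for perfect rings. We use the fact that a perfect commutative Banach ring of characteristic $p$ with a topologically nilpotent unit is uniform \cite[\S 6.1]{SW}.
\begin{cor}
Let $A$ be a perfect commutative Banach ring of characteristic $p$ with a topologically nilpotent unit. Then a proper ideal $I$ of $A$ is an intersection of maximal ideals iff it is closed and radical.
\end{cor}
\begin{proof}
Maximal ideals are closed and radical, hence so are their intersections. Conversely, if $I$ is closed and radical, then $A/I$ is a perfect Banach ring with a topologically nilpotent unit. It is therefore uniform, and corollary \ref{cor_semisimple} applies.
\end{proof}

\begin{rem}
A commutative Colombeau $C^*$-algebra in the sense of \cite{Vernaeve} has a power-multiplicative norm \cite[Prop.~6.2]{Vernaeve}. If $\alpha\in\GenC$ is the class of the net $(\eps)_\eps$, then $\alpha^s$ is a scale with $q=e^s$, for each $s>0$. Hence each such algebra is semisimple, and its invertible elements satisfy $\delta(f)=1/\norm{f^{-1}}$.
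\end{rem}

\section{Counterexamples}
In contrast with corollary \ref{cor_radius}(2), the factor $q$ in theorem \ref{thm_distance} cannot be lowered over any discretely valued field:
\begin{ex}\label{ex_optimal}
Let $F$ be a complete discretely valued field with uniformizer $\pi$, and let $q=\abs\pi^{-1}$. There exist a commutative normalized Banach $F$-algebra $A$ and an invertible $t\in A$ such that $\norm{t^{-1}}=1$ and $\delta(t)=q$.
\end{ex}
\begin{proof}
Let $A$ be the ring of Laurent series $g=\sum_{n\in\Z}c_nt^n$ over $F$ with bounded coefficients and with $\abs{c_n}q^n\to 0$ as $n\to+\infty$. For $s\in\{1,q\}$, let $\abs g_s:=\sup_n\abs{c_n}s^n$. If $g\ne 0$, this supremum is attained because the valuation is discrete, and there is a largest index at which it is attained. For two series with such indices $i$ and $j$, the coefficient of $t^{i+j}$ in their product has a single dominant term. So $\abs{.}_s$ is multiplicative. Hence
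\[
\norm g:=\max(\abs g_1,\abs g_q)=\sup_n\abs{c_n}\max(1,q^n)
\]
is a power-multiplicative norm, for which $A$ is complete and $\pi$ is a scale. We have $\norm{t^{-1}}=1$ and $\delta(t)\le\norm t=q$.

Let $\norm g<q$. The nonzero values of the norm are powers of $q$, so $\norm g\le 1$. Write
\[
t+g=t(1+h_-+h_+),\qquad h_-:=\sum_{n\le 0}c_nt^{n-1},\qquad h_+:=\sum_{n\ge 1}c_nt^{n-1}.
\]
The element $1+h_-$ is invertible in the subring $F^\circ[[t^{-1}]]$, which lies in the closed unit ball of $A$. Thus $\rho(1+h_-)\ge 1>1/q\ge\norm{h_+}$. By lemma \ref{lemma_rho}(1), $t+g$ is invertible. Hence $\delta(t)=q$.
\end{proof}

Uniformity cannot be omitted in theorem \ref{thm_GM}, by the counterexample in \cite{Kedlaya}. The other hypotheses are needed as well:
\begin{ex}
There exist commutative rings with a power-multiplicative ultrametric norm of each of the following kinds:
\begin{enumerate}
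\item an incomplete field with a scale, whose norm is not multiplicative
\item a complete field without a scale, whose norm is not multiplicative
\item a complete ring without a scale, whose Jacobson radical is not zero.
\end{enumerate}
\end{ex}
\begin{proof}
(1) Provide $\Q_p(t)$ with the maximum of the Gauss norms of radii $1$ and $p$. Then $p$ is a scale and $\norm t\norm{t^{-1}}=p$. The field is not complete, by theorem \ref{thm_GM}.\\
(2) Provide $\Q$ with the maximum of the $p$-adic and the trivial absolute value. This norm defines the discrete topology, so it is complete, and $\norm p\norm{p^{-1}}=p$.\\
(3) Take $\Z_p$ with the $p$-adic norm.
\end{proof}

\end{document}
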